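\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}

\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the weighted dispersive estimates of Goldberg and Green for $H=\Delta^2+V$ on $\R^3$. In the absence of embedded eigenvalues, $e^{-itH}P_{ac}(H)$ decays like $|t|^{-\frac54}$ between weighted spaces if zero is regular. For a resonance of the first kind it does so after an operator of rank at most four is subtracted. We treat $H$ as a perturbation of $\Delta^2+\delta$, whose resolvent is explicit and has no singularity at zero. One estimate on that resolvent handles all energies at once. The argument also asks for less decay of $V$.
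\end{abstract}

\title[Weighted dispersive estimates via a point interaction]{Weighted dispersive estimates for the fourth order Schr\"odinger equation in three dimensions via a point interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Our subject is the large time behavior of solutions to
$$
i\partial_t u=Hu,\qquad H:=\Delta^2+V,\qquad x\in\R^3.
$$
Throughout, $V$ is real and $|V(x)|\les\la x\ra^{-\beta}$ for some $\beta>5$, where $\la x\ra=(1+|x|^2)^{\frac12}$. We write $P_{ac}(H)$ for the absolutely continuous spectral projection, and $\|f\|_{L^{p,\sigma}}=\|\la\cdot\ra^\sigma f\|_{L^p(\R^3)}$.

The free evolution maps $L^1$ to $L^\infty$ with norm of order $|t|^{-\frac34}$, \cite{BKS}. Erdo\u{g}an, Green and Toprak \cite{egt} extended this bound to $e^{-itH}P_{ac}(H)$. Goldberg and Green \cite{GG} then found that a potential which destroys the zero energy resonance of $\Delta^2$ produces an integrable rate between weighted spaces. They proved the following theorem for $\beta>7$.

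\begin{theorem}\label{thm:reg}
Let $\beta>5$. Suppose that $H$ has no positive eigenvalues and that zero is regular. Then
$$
\|e^{-itH}P_{ac}(H)f\|_{L^{\infty,-1}}\les|t|^{-\frac54}\|f\|_{L^{1,1}},\qquad t\neq0.
$$
\end{theorem}

Zero is called regular when $H\psi=0$ has no nonzero bounded distributional solution. It is a resonance of the first kind when there are such solutions but none of them lies in an $L^p$ with $p<\infty$. The papers \cite{egt,GG} also express these conditions through the invertibility of certain operators. Our proofs accept either formulation, see Definition~\ref{def:res}. The second theorem of \cite{GG}, proved there for $\beta>11$, concerns the resonant case. We obtain it with a closed formula for the leading term.

\begin{theorem}\label{thm:res}
Let $\beta>9$. Suppose that $H$ has no positive eigenvalues and that zero is a resonance of the first kind. Then there are bounded real solutions $\psi_1,\dots,\psi_m$ of $H\psi=0$, with $m\le4$, such that the operator with kernel
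$$
F_t(x,y)=\frac{\Gamma(\frac34)}{8\pi^2}\,(it)^{-\frac34}\sum_{j=1}^m\psi_j(x)\psi_j(y)
$$
satisfies
$$
\|(e^{-itH}P_{ac}(H)-F_t)f\|_{L^{\infty,-2}}\les|t|^{-\frac54}\|f\|_{L^{1,2}},\qquad t\neq0.
$$
In particular, $F_t$ has rank at most four and $\|F_t\|_{L^1\to L^\infty}\les|t|^{-\frac34}$.
\end{theorem}

The proof in \cite{GG} perturbs the free resolvent, which has a pole at zero energy. The Birman--Schwinger operator is inverted by a Feshbach formula, and the resolvent identity is expanded until the pole and the terms with too much spatial growth are seen to cancel. The resonant case adds the inversion scheme of Jensen and Nenciu \cite{JN} and an inspection of sixteen terms of order zero. High energies are treated separately, using results from \cite{egt,fsy}.

We write instead
$$
H=(\Delta^2+\delta)+(V-\delta),
$$
where $\delta$ is the unit point mass at the origin. The resolvent of $\Delta^2+\delta$ is an elementary function. It has no pole, and it already obeys the weighted bound we want for $H$, at every energy (Lemma~\ref{lem:G}). Bounds of this type survive products and inverses. Theorem~\ref{thm:reg} therefore follows from the resolvent identity and the Fredholm alternative, with no expansion and no energy cut-off. Theorem~\ref{thm:res} takes one more step, a division by the spectral parameter on a finite dimensional null space. No result of \cite{GG,egt,fsy} is used. We rely only on the Fredholm alternative, Weyl's theorem on the essential spectrum, and Stone's formula.

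For $-\Delta+V$, weighted estimates with integrable decay can be found in \cite{Gol} in one dimension and in \cite{eg,Top} in two. Later work on $\Delta^2+V$ includes the unweighted kernel bounds of Cheng, Huang, Huang and Zheng \cite{CHHZ} and the two dimensional weighted bounds of Wan and Yao \cite{WY}. Both perturb the free resolvent. We know of no earlier proof of the estimates above other than that of \cite{GG}.

Several ideas below are borrowed. Boussa\"{\i}d and Comech \cite{BC} study thresholds by passing to a reference operator without a resonance, and obtain limiting absorption principles for $-\Delta+V$ in this way. The operator $\Delta^2+\alpha\delta$ on $\R^3$ appears in \cite{IKL}, and \eqref{eq:G} is the classical resolvent formula for a rank one perturbation. The rescaling in Section~\ref{sec:res} is a one step version of a device used systematically in \cite{CHHZ}. Proposition~\ref{prop:pos} follows the classical argument that excludes positive resonances, as in \cite{agmon}. From \cite{GG} we take the integration by parts in Lemma~\ref{lem:osc} and the idea of combining the mean value theorem with symmetry in $x$ and $y$. The observation that the rotation $\lambda\mapsto i\lambda$ should cancel the constant term of the resolvent is also made there, at the end of Section~3. Here it replaces the term by term verification. What we add is the use of $\Delta^2+\delta$ as the reference operator for this problem, and the resulting reduction of both theorems to Lemma~\ref{lem:G}.

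We parametrize the energy as $\lambda^4$, with $\lambda$ in the quadrant
$$
\Omega=\{\operatorname{Re}\lambda\ge0,\ \operatorname{Im}\lambda\ge0\},\qquad \Lambda:=\partial\Omega=[0,\infty)\cup i[0,\infty).
$$
Let $R_0(\lambda;x,y)$ and $R_V(\lambda;x,y)$ denote the kernels of $(\Delta^2-\lambda^4)^{-1}$ and $(H-\lambda^4)^{-1}$, as well as their limits on $\Lambda\setminus\{0\}$. For $\lambda>0$, the points $\lambda$ and $i\lambda$ correspond to $\lambda^4+i0$ and $\lambda^4-i0$. Both theorems will come from a bound on the second derivative of $\lambda R_V(\lambda)$ along $\Lambda$.

We need one piece of notation. For a Banach space valued function $f$ on $\Lambda$, the derivative $f'$ is the limit of complex difference quotients taken within $\Lambda$. At the origin this requires the two rays to give the same limit. For $n\ge1$ we write $f\in\cA_n$ if $f$ is $C^n$ on $\Lambda$, is $C^{n+1}$ on $\Lambda\setminus\{0\}$, and
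$$
\|f\|_{(n)}:=\sum_{j=0}^n\ \sup_{\lambda\in\Lambda\setminus\{0\}}\big(\|f^{(j)}(\lambda)\|+\|\lambda f^{(j+1)}(\lambda)\|\big)<\infty.
$$
These classes obey two rules.
\begin{enumerate}
\item[(P)] For any bounded bilinear product, $\|f_1f_2\|_{(n)}\les\|f_1\|_{(n)}\|f_2\|_{(n)}$.
\item[(I)] If $f\in\cA_n$ takes invertible operator values, and $f(\lambda)\to I$ in norm as $|\lambda|\to\infty$, then $f^{-1}\in\cA_n$.
\end{enumerate}
In (I), $f^{-1}$ is bounded because it is continuous and has a limit at infinity. Both rules then follow from the Leibniz rule and $(f^{-1})'=-f^{-1}f'f^{-1}$, if in each term the factor $\lambda$ is attached to a derivative of highest order.

Section~\ref{sec:free} contains the estimate for the reference resolvent and an oscillatory integral bound. The perturbed resolvent is estimated in Section~\ref{sec:reg} in the regular case and in Section~\ref{sec:res} in the resonant case. Section~\ref{sec:pos} verifies invertibility at positive energies and deduces the two theorems.

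\section{The free resolvent and a point interaction}\label{sec:free}

The identity $2\lambda^2(\Delta^2-\lambda^4)^{-1}=(-\Delta-\lambda^2)^{-1}-(-\Delta+\lambda^2)^{-1}$ gives
\begin{equation}\label{eq:R0}
R_0(\lambda;x,y)=\frac{\Phi(\lambda|x-y|)}{\lambda},\qquad \Phi(s)=\frac{e^{is}-e^{-s}}{8\pi s}.
\end{equation}
The function $\Phi$ is entire, with
$$
a:=\Phi(0)=\frac{1+i}{8\pi},\qquad \Phi'(0)=-\frac1{8\pi},\qquad a\,\Phi''(0)=\frac1{96\pi^2}.
$$
Both exponentials are bounded on $\Omega$, so
\begin{equation}\label{eq:Phi}
|\Phi^{(k)}(s)|\le C_k(1+|s|)^{-1},\qquad s\in\Omega,\quad k\ge0.
\end{equation}
Note also that $|a+\lambda|\gtrsim1+|\lambda|$ on $\Omega$. Define
\begin{equation}\label{eq:G}
G(\lambda;x,y)=\frac1\lambda\bigg(\Phi(\lambda|x-y|)-\frac{\Phi(\lambda|x|)\,\Phi(\lambda|y|)}{a+\lambda}\bigg).
\end{equation}
This kernel is symmetric in $x$ and $y$, and its singularity at $\lambda=0$ is removable. Since $G(\lambda;0,y)=\Phi(\lambda|y|)/(a+\lambda)$, we have $G(\lambda;x,y)=R_0(\lambda;x,y)-R_0(\lambda;x,0)G(\lambda;0,y)$. Hence, for $\lambda\in\Omega\setminus\{0\}$ and any finite complex measure $\nu$,
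\begin{equation}\label{eq:krein}
u=G(\lambda)\nu\quad\Longrightarrow\quad u=R_0(\lambda)\big(\nu-u(0)\delta\big).
\end{equation}
This is the only sense in which we need $G$ to be the resolvent of $\Delta^2+\delta$.

\begin{lemma}\label{lem:G}
We have $|G(\lambda;x,y)|\les\min(\la x\ra,\la y\ra,|\lambda|^{-1})$ for $\lambda\in\Omega$, and
\begin{equation}\label{eq:Gn}
\|G(\cdot\,;x,y)\|_{(n)}\les\la x\ra^n\la y\ra^n,\qquad n\ge1.
\end{equation}
Moreover, with $p(x)=1+\frac{|x|}{8\pi}$,
\begin{equation}\label{eq:G0}
G(0;x,y)=p(x)+p(y)-p(x-y),\qquad -a\,\partial_\lambda G(0;x,y)=p(x)p(y)+\frac{x\cdot y}{96\pi^2}.
\end{equation}
\end{lemma}

\begin{proof}
The bound $|\lambda|^{-1}$ is clear from \eqref{eq:G}. By symmetry we may assume $|y|\le|x|$. Adding and subtracting $\Phi(\lambda|x|)$ inside the parentheses in \eqref{eq:G} gives
\begin{equation}\label{eq:Gint}
G(\lambda;x,y)=\int_{|x|}^{|x-y|}\Phi'(\lambda r)\,dr+\frac{\Phi(\lambda|x|)}{a+\lambda}\bigg(1-\int_0^{|y|}\Phi'(\lambda r)\,dr\bigg).
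\end{equation}
Both intervals of integration have length at most $|y|$ and lie in $[0,2|x|]$. For $r$ in this range, \eqref{eq:Phi} shows that each of the functions $f(\lambda)=\Phi'(\lambda r)$, $\Phi(\lambda|x|)$, $(a+\lambda)^{-1}$ satisfies
$$
|f^{(j)}(\lambda)|+|\lambda f^{(j+1)}(\lambda)|\le C_j\la x\ra^j,\qquad \lambda\in\Omega,\quad j\ge0.
$$
By the Leibniz rule, so do their products. Therefore
$$
|\partial_\lambda^jG|+|\lambda\,\partial_\lambda^{j+1}G|\les\la x\ra^j\la y\ra,\qquad j\ge0,
$$
which contains the remaining bounds. To get \eqref{eq:G0}, evaluate \eqref{eq:Gint} and its derivative at $\lambda=0$. The derivative there is $\frac12\Phi''(0)(|x-y|^2-|x|^2-|y|^2)-a^{-1}p(x)p(y)$.
\end{proof}

The next lemma turns a bound on a second derivative into time decay.

\begin{lemma}\label{lem:osc}
Let $h\in C^1[0,\infty)\cap C^2(0,\infty)$ satisfy $h'(0)=0$ and $|h''|\le B$. Then, uniformly in $\operatorname{Re}\tau>0$,
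$$
\bigg|\int_0^\infty e^{-\tau\lambda^4}\lambda^2h(\lambda)\,d\lambda-\frac{\Gamma(\frac34)}{4}\,\tau^{-\frac34}h(0)\bigg|\les B|\tau|^{-\frac54}.
$$
\end{lemma}

\begin{proof}
The left side vanishes for constant $h$, so we may assume $h(0)=0$. Then $k=h/\lambda$ satisfies $|k^{(j)}(\lambda)|\les B\lambda^{1-j}$ for $j=0,1,2$. An integration by parts turns the integral into
$$
\frac1{4\tau}\int_0^\infty e^{-\tau\lambda^4}k'(\lambda)\,d\lambda.
$$
Let $\ell=|\tau|^{-\frac14}$. The integral of $e^{-\tau\lambda^4}k'$ over $[0,\ell]$ is $O(B\ell)$. A second integration by parts bounds its integral over $[\ell,\infty)$ by
$$
\frac1{4|\tau|}\bigg(\frac{|k'(\ell)|}{\ell^3}+\int_\ell^\infty\big|(\lambda^{-3}k')'\big|\,d\lambda\bigg)\les\frac{B}{|\tau|\ell^3}=B\ell.
$$
Since $\ell/|\tau|=|\tau|^{-\frac54}$, the lemma follows.
\end{proof}

\section{Resolvent bounds when zero is regular}\label{sec:reg}

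This section transfers the bound \eqref{eq:Gn}, with $n=1$, from $G$ to $R_V$.

\begin{prop}\label{prop:reg}
Under the hypotheses of Theorem~\ref{thm:reg}, $g(\lambda)=\lambda R_V(\lambda;x,y)$ extends to a function in $C^1(\Lambda)\cap C^2(\Lambda\setminus\{0\})$, with
$$
g(0)=0,\qquad |g''(\lambda)|\les\la x\ra\la y\ra.
$$
\end{prop}

The preparations below do not assume that zero is regular, and they serve in the later sections as well. Our perturbation is the finite signed measure $\mu=V\,dx-\delta$. We work in $X=L^2(|\mu|)$, which carries the bounded bilinear form $[\phi,\psi]=\int\phi\psi\,d\mu$. Put $G_x(\lambda)=G(\lambda;x,\cdot)\in X$ and
$$
(M(\lambda)\psi)(x)=\psi(x)+[G_x(\lambda),\psi],\qquad\psi\in X.
$$
The operator $M(\lambda)$ is symmetric with respect to $[\cdot,\cdot]$. Since $\la\cdot\ra\in X$, Lemma~\ref{lem:G} and dominated convergence show that $M(\lambda)-I$ is Hilbert--Schmidt, is norm continuous on $\Omega$, and has norm $O(|\lambda|^{-1})$. More generally $\la\cdot\ra^n\in X$ when $\beta>2n+3$, and in the same way \eqref{eq:Gn} gives
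\begin{equation}\label{eq:Mn}
M\in\cA_n,\qquad\|G_x\|_{(n)}\les\la x\ra^n\qquad\text{if }\beta>2n+3.
\end{equation}

\begin{lemma}\label{lem:resid}
Let $\lambda\in\Omega\setminus\{0\}$ and $f\in C_c(\R^3)$. Every solution $\psi\in X$ of $M(\lambda)\psi=G(\lambda)f$ is represented by a bounded function $u$ on $\R^3$ with $u=R_0(\lambda)(f-Vu)$. If $\lambda^4\notin\R$ and $M(\lambda)$ is invertible, then
\begin{equation}\label{eq:resid}
R_V(\lambda;x,y)=G(\lambda;x,y)-[G_x(\lambda),M(\lambda)^{-1}G_y(\lambda)].
\end{equation}
\end{lemma}

\begin{proof}
The function $u=G(\lambda)(f\,dx-\psi\mu)$ is bounded, and the equation says that $u=\psi$ in $X$. Thus $\psi\mu=Vu\,dx-u(0)\delta$, and \eqref{eq:krein} gives $u=R_0(\lambda)(f-Vu)$. We have $f-Vu\in L^2(\R^3)$. So if $\lambda^4\notin\R$, then $u$ lies in the domain of $H$ and $(H-\lambda^4)u=f$. The choice $\psi=M(\lambda)^{-1}G(\lambda)f$ yields \eqref{eq:resid}.
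\end{proof}

When $H$ has no positive eigenvalues, $M(\lambda)$ is invertible on $\Lambda\setminus\{0\}$. This is Proposition~\ref{prop:pos}, whose proof uses nothing beyond this point. Formula \eqref{eq:resid} then extends $R_V$ continuously to $\Lambda\setminus\{0\}$, with a bound that is uniform in $x,y$ and locally uniform in $\lambda$.

It remains to understand $M(0)$. We first record the two formulations of the threshold conditions in \cite{egt,GG}. Let $v=|V|^{\frac12}$ and $U=\operatorname{sign}V$, with $U=1$ where $V=0$. When $V\not\equiv0$, let $P$ be the orthogonal projection of $L^2(\R^3)$ onto $\C v$, and let $Q=I-P$. Let $K_j$ have kernel $|x-y|^j$, put $T=U-\frac1{8\pi}vK_1v$, and let $S_1$ be the orthogonal projection onto the null space of $QTQ$ in $QL^2$.

\begin{defin}\label{def:res}
Zero is regular if either of the following holds:
\begin{enumerate}
\item[(a)] $H\psi=0$ has no nonzero bounded solution;
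\item[(b)] $QTQ$ is invertible on $QL^2$.
\end{enumerate}
Zero is a resonance of the first kind if either of the following holds:
\begin{enumerate}
\item[(a$'$)] $H\psi=0$ has nonzero bounded solutions, and none lies in an $L^p$ with $p<\infty$;
\item[(b$'$)] $S_1\ne0$, and $T_1=S_1TPTS_1-\frac{\|V\|_1}{3(8\pi)^2}S_1vK_2vS_1$ is invertible on $S_1L^2$.
\end{enumerate}
\end{defin}

We identify $\psi\in\ker M(0)$ with its representative
\begin{equation}\label{eq:rep}
\psi(x)=-[G_x(0),\psi],\qquad x\in\R^3,
\end{equation}
and we set
$$
c(\psi)=-[p,\psi]\in\C,\qquad d(\psi)=\int y\,\psi(y)\,d\mu(y)=\int y\,V(y)\psi(y)\,dy\in\C^3.
$$

\begin{lemma}\label{lem:zero}
Every $\psi\in\ker M(0)$ is a bounded solution of $H\psi=0$. If zero is regular, then $\ker M(0)=\{0\}$. If zero is a resonance of the first kind, then $(c,d):\ker M(0)\to\C^4$ is injective.
\end{lemma}

\begin{proof}
The function \eqref{eq:rep} is bounded because $|G(0;x,y)|\les\la y\ra$. Since $G(0;0,y)=1$, setting $x=0$ gives $\psi(0)=\psi(0)-\int V\psi$. Hence $\int V\psi=0$. By \eqref{eq:G0},
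\begin{equation}\label{eq:psi}
\psi(x)-c(\psi)=\frac1{8\pi}\int\big(|x-y|-|x|\big)\psi(y)\,d\mu(y)=\frac1{8\pi}\int|x-y|V(y)\psi(y)\,dy,
\end{equation}
as the middle integrand vanishes at $y=0$. Now $\Delta^2|x|=-8\pi\delta$ shows that $H\psi=0$. This settles case (a).

For (a$'$), write $\hat x=x/|x|$. We have
\begin{equation}\label{eq:far}
|x-y|=|x|-\hat x\cdot y+O(|y|^2/|x|),
\end{equation}
by Taylor's theorem if $|y|\le|x|/2$ and by the triangle inequality otherwise. So $\psi(x)=c(\psi)-\frac1{8\pi}\hat x\cdot d(\psi)+O(|x|^{-1})$. If $c(\psi)$ and $d(\psi)$ vanish, then $\psi\in L^4$, and therefore $\psi=0$.

For (b) and (b$'$), put $\phi=Uv\psi$, so that $v\phi=V\psi$. Then $\phi\in QL^2$, and \eqref{eq:psi} gives $T\phi=c(\psi)v$. Thus $\phi\in S_1L^2$, and in case (b) we get $\phi=0$. In case (b$'$), suppose that $c(\psi)$ and $d(\psi)$ vanish. Then $T\phi=0$, while $vK_2v\phi=v\int|y|^2V\psi\,dy$ is annihilated by $S_1$. So $T_1\phi=0$, and again $\phi=0$. In both cases $V\psi=0$. By \eqref{eq:psi}, $\psi$ is then a constant, and the constant is zero since $V\not\equiv0$.
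\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
By Lemma~\ref{lem:zero} and the Fredholm alternative, $M(0)$ is invertible. With Proposition~\ref{prop:pos}, $M$ is invertible on all of $\Lambda$, so $M^{-1}\in\cA_1$ by \eqref{eq:Mn} and (I). Applying (P) to \eqref{eq:resid} gives
$$
\|R_V(\cdot\,;x,y)\|_{(1)}\les\la x\ra\la y\ra.
$$
The claim follows, since $g''=2R_V'+\lambda R_V''$.
\end{proof}

\section{Resolvent bounds for a resonance of the first kind}\label{sec:res}

Here the resolvent is allowed a simple pole at zero, and we compute the residue.

\begin{prop}\label{prop:res}
Under the hypotheses of Theorem~\ref{thm:res}, $g(\lambda)=\lambda R_V(\lambda;x,y)$ extends to a function in $C^2(\Lambda)$, with
$$
g(0)=a\sum_{j=1}^m\psi_j(x)\psi_j(y),\qquad|g''(\lambda)|\les\la x\ra^2\la y\ra^2.
$$
Here $m\le4$, and the $\psi_j$ are bounded real solutions of $H\psi=0$.
\end{prop}

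By \eqref{eq:G0}, for $\phi,\psi\in\ker M(0)$ we have
$$
-a\,[\phi,M'(0)\psi]=c(\phi)c(\psi)+\frac{d(\phi)\cdot d(\psi)}{96\pi^2}.
$$
Lemma~\ref{lem:zero} shows that $m=\dim\ker M(0)$ is at most four, and that this form is positive definite on the real elements of $\ker M(0)$. Those elements span $\ker M(0)$, because $G(0;x,y)$ is real. We may therefore choose a real basis $\psi_1,\dots,\psi_m$ with
\begin{equation}\label{eq:basis}
-a\,[\psi_j,M'(0)\psi_k]=\delta_{jk}.
\end{equation}
Let $\Pi$ be the orthogonal projection of $X$ onto $\ker M(0)$. Since $M(0)\Pi=0$,
\begin{equation}\label{eq:N}
N(\lambda):=M(\lambda)\big(I+\lambda^{-1}\Pi\big)=M(\lambda)+\int_0^1M'(s\lambda)\Pi\,ds.
\end{equation}
The last expression defines $N$ at $\lambda=0$ as well.

\begin{lemma}\label{lem:N}
The operator $N(\lambda)$ is invertible for every $\lambda\in\Lambda$, and $N^{-1}\in\cA_2$. Furthermore,
\begin{equation}\label{eq:Pi}
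\Pi u=-a\sum_{j=1}^m[\psi_j,N(0)u]\,\psi_j,\qquad u\in X.
\end{equation}
\end{lemma}

\begin{proof}
We have $N(0)=M(0)+M'(0)\Pi$, and $[\psi_j,M(0)u]=0$ by symmetry. So $[\psi_j,N(0)u]=[\psi_j,M'(0)\Pi u]$, and \eqref{eq:Pi} follows from \eqref{eq:basis}.

If $N(0)u=0$, then $\Pi u=0$ by \eqref{eq:Pi}. Hence $M(0)u=0$, which means $u=\Pi u=0$. As $N(0)-I$ is compact, $N(0)$ is invertible. For $\lambda\in\Lambda\setminus\{0\}$, the factor $M(\lambda)$ is invertible by Proposition~\ref{prop:pos}, and $I+\lambda^{-1}\Pi$ is invertible because $\lambda\ne-1$. Both factors tend to $I$ at infinity.

Since $\beta>9$, \eqref{eq:Mn} gives $M\in\cA_3$. For $0\le j\le2$, the operations $\partial_\lambda^j$ and $\lambda\partial_\lambda^{j+1}$ send $M'(s\lambda)$ to $s^jM^{(j+1)}(s\lambda)$ and $s^j(s\lambda)M^{(j+2)}(s\lambda)$. These are bounded uniformly in $0<s\le1$. Thus $N\in\cA_2$ by \eqref{eq:N}, and (I) applies.
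\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
By \eqref{eq:N}, $\lambda M^{-1}=(\lambda I+\Pi)N^{-1}$. So \eqref{eq:resid} becomes $g=\lambda g_1+g_2$, where
$$
g_1=G(\cdot\,;x,y)-[G_x,N^{-1}G_y],\qquad g_2=-[G_x,\Pi N^{-1}G_y].
$$
By \eqref{eq:Gn}, \eqref{eq:Mn}, Lemma~\ref{lem:N} and (P), we have $\|g_1\|_{(2)}+\|g_2\|_{(2)}\les\la x\ra^2\la y\ra^2$. This bounds $g''=2g_1'+\lambda g_1''+g_2''$. Finally, \eqref{eq:Pi} with $u=N(0)^{-1}G_y(0)$, followed by \eqref{eq:rep}, gives
$$
g(0)=g_2(0)=a\sum_{j=1}^m[G_x(0),\psi_j]\,[\psi_j,G_y(0)]=a\sum_{j=1}^m\psi_j(x)\psi_j(y).
$$
The $\psi_j$ are bounded solutions of $H\psi=0$ by Lemma~\ref{lem:zero}.
\end{proof}

\section{Positive energy}\label{sec:pos}

The one fact still to be proved is qualitative.

\begin{prop}\label{prop:pos}
If $H$ has no positive eigenvalues, then $M(\lambda)$ is invertible for every $\lambda\in\Lambda\setminus\{0\}$.
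\end{prop}

\begin{proof}
By the Fredholm alternative it suffices to show that $M(\lambda)\psi=0$ forces $\psi=0$. Lemma~\ref{lem:resid}, with $f=0$, represents $\psi$ by a bounded function $u=-R_0(\lambda)w$, where $w=Vu$. For $s>0$ the kernels $R_0(is)$ and $R_0(s)$ are complex conjugates. After conjugating $u$ if necessary, we may therefore assume $\lambda>0$.

The number $\int\overline w\,u=\int V|u|^2$ is real, and the kernel \eqref{eq:R0} is symmetric. Taking imaginary parts in $\int\overline w\,u=-\int\overline w\,R_0(\lambda)w$ gives
$$
0=\iint\frac{\sin(\lambda|x-y|)}{\lambda|x-y|}\,\overline{w(x)}\,w(y)\,dx\,dy=\frac1{4\pi}\int_{S^2}|\widehat w(\lambda\omega)|^2\,d\omega,
$$
where $\widehat w(\xi)=\int e^{-i\xi\cdot y}w(y)\,dy$. So the continuous function $\widehat w$ vanishes on $|\xi|=\lambda$. Next, for $|x|\ge1$ and all $y$,
$$
R_0(\lambda;x,y)=\frac{e^{i\lambda|x|}}{8\pi\lambda^2|x|}\,e^{-i\lambda\hat x\cdot y}+O_\lambda\bigg(\frac{\la y\ra^2}{|x|^2}\bigg).
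$$
This follows from \eqref{eq:far} when $|y|\le|x|/2$. Otherwise it holds because $R_0$ and the main term are both bounded. Integrate against $w(y)$. The main term contributes a multiple of $\widehat w(\lambda\hat x)=0$, and $\la y\ra^2w\in L^1$. Hence $u(x)=O(|x|^{-2})$, so $u\in L^2(\R^3)$. Since $\Delta^2u=(\lambda^4-V)u$ as distributions, $u$ lies in the domain of $H$ and $Hu=\lambda^4u$. By hypothesis $u=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:reg} and \ref{thm:res}]
Take $\sigma=1$ and $m=0$ in the regular case, and $\sigma=2$ in the resonant case. Let $f_1,f_2\in C_c(\R^3)$. By \eqref{eq:resid} and Proposition~\ref{prop:pos}, $\la(H-z)^{-1}f_1,f_2\ra$ extends continuously to $(0,\infty)$ from either half-plane. So the spectrum of $H$ in $(0,\infty)$ is purely absolutely continuous. By Weyl's theorem the spectrum in $(-\infty,0]$ is countable. Thus $P_{ac}(H)=\mathbf 1_{(0,\infty)}(H)$.

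For $\operatorname{Re}\tau>0$, Stone's formula now expresses the kernel of $e^{-\tau H}P_{ac}(H)$ as
$$
\frac2{\pi i}\int_0^\infty e^{-\tau\lambda^4}\lambda^3\big(R_V(\lambda;x,y)-R_V(i\lambda;x,y)\big)\,d\lambda=\frac2{\pi i}\int_0^\infty e^{-\tau\lambda^4}\lambda^2h(\lambda)\,d\lambda,
$$
where $h(\lambda)=g(\lambda)+ig(i\lambda)$. By Proposition~\ref{prop:reg} or \ref{prop:res}, and since $(1+i)a=\frac{i}{4\pi}$,
$$
h(0)=\frac i{4\pi}\sum_{j=1}^m\psi_j(x)\psi_j(y),\qquad h'(0)=(1+i^2)g'(0)=0,\qquad|h''|\les\la x\ra^\sigma\la y\ra^\sigma.
$$
In particular the integral converges absolutely, locally uniformly in $x$ and $y$. Lemma~\ref{lem:osc} gives
$$
\bigg|e^{-\tau H}P_{ac}(H)(x,y)-\frac{\Gamma(\frac34)}{8\pi^2}\,\tau^{-\frac34}\sum_{j=1}^m\psi_j(x)\psi_j(y)\bigg|\les|\tau|^{-\frac54}\la x\ra^\sigma\la y\ra^\sigma.
$$
Set $\tau=\epsilon+it$ and let $\epsilon\downarrow0$. Then $e^{-\tau H}P_{ac}(H)$ converges strongly to $e^{-itH}P_{ac}(H)$, and we obtain
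$$
\big|\la(e^{-itH}P_{ac}(H)-F_t)f_1,f_2\ra\big|\les|t|^{-\frac54}\|f_1\|_{L^{1,\sigma}}\|f_2\|_{L^{1,\sigma}},
$$
with $F_t=0$ in the regular case. Both theorems follow by density and duality.
\end{proof}

\end{document}
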